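\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\lct}{lct}

\title[Cylindricity of log del Pezzo surfaces]
{A numerical criterion for cylindricity of log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J26, 14J45, 14R25, 14G17}
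\keywords{Log del Pezzo surface, cylinder, normalized volume, log liftability}

\begin{document}

\begin{abstract}
We determine which log del Pezzo surfaces contain a cylinder, in every Picard rank and over every algebraically closed field. In rank one and characteristic zero, a cylinder exists if and only if at most one singular point is noncyclic and $rK^2>4$, where $r$ is the largest order of a local fundamental group.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

A \emph{cylinder} in a surface is an open subset isomorphic to $\A^1\times Z$ for an affine curve $Z$. Cylinders govern the additive group actions on affine cones \cite{KPZ11}, and a basic problem is to decide which Fano varieties contain one (see \cite{CPPZ21}). In this paper, we solve this problem for log del Pezzo surfaces.

The problem goes back to the theory of open surfaces. Miyanishi conjectured that the smooth locus of a log del Pezzo surface of Picard rank one has a finite \'etale cover containing a cylinder (see \cite{GZ94}). Keel and McKernan gave a counterexample \cite[Section 21]{KM99}. For Du Val del Pezzo surfaces in characteristic zero, the answer is known by \cite{CPW16,Bel17}. Lee, Nagaoka, and Sawahara recently settled the Du Val case in positive characteristic and obtained the following two obstructions.

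\begin{theorem}[{\cite[Corollary 2.6 and Main Theorem]{LNS26}}]\label{thm:1.1}
Let $S$ be a log del Pezzo surface of Picard rank one containing a cylinder, and let $P$ be the base point of the associated pencil.
\begin{enumerate}[(1)]
\item If $P$ is smooth, then $K_S^2>4$. If $P$ is resolved by a chain of determinant $d$, then $dK_S^2>4$.
\item In characteristic five, $S$ is log liftable.
\end{enumerate}
\end{theorem}

They asked whether (2) holds in every positive characteristic \cite[Question 1.3]{LNS26}. We show that both obstructions hold in general and that, together with one condition on the singularities, they are the only obstructions.

To state the result, we attach a number $r_P$ to each point $P$ of a klt surface $S$. If $P$ is smooth, set $r_P\coloneqq1$. Otherwise, the exceptional divisor over $P$ on the minimal resolution is a chain or a fork, and we call $P$ \emph{cyclic} or \emph{noncyclic} accordingly. For a chain, let $r_P$ be its determinant. For a fork, let $-b$ be the self-intersection number of the central curve, and let $d_1,d_2,d_3$ be the determinants of the three twigs. Let $\theta_i$ be the determinant of the $i$th twig with the component meeting the central curve removed. Set
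\begin{equation}\label{eq:1.1}
\chi\coloneqq\sum_{i=1}^3\frac1{d_i}-1,\qquad
\Delta\coloneqq b-\sum_{i=1}^3\frac{\theta_i}{d_i},\qquad
r_P\coloneqq\frac{4\Delta}{\chi^2}.
\end{equation}
Over $\C$, the number $r_P$ is the order of the local fundamental group at $P$. Put $r(S)\coloneqq\max_{P\in S}r_P$.

\begin{theorem}\label{thm:1.2}
Let $S$ be a log del Pezzo surface of Picard rank one over an algebraically closed field of characteristic $p\geq0$. Then $S$ contains a cylinder if and only if the following conditions hold:
\begin{enumerate}[(1)]
\item $r(S)K_S^2>4$;
\item $S$ has at most one noncyclic singular point;
\item if $p\in\{2,3,5\}$, then $S$ is log liftable.
\end{enumerate}
\end{theorem}

In rank one, Noether's formula computes $K_S^2$ from the resolution graphs. Thus, for $p\notin\{2,3,5\}$, cylindricity can be read off from the singularities alone. Theorem \ref{thm:1.2} is a special case of the following criterion for arbitrary Picard rank.

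\begin{maintheorem}
Let $S$ be a log del Pezzo surface over an algebraically closed field of characteristic $p\geq0$. Then $S$ contains a cylinder if and only if the following conditions hold:
\begin{enumerate}[(A)]
\item $S$ has a $\P^1$-fibration, or there are birational morphisms $S\to S'\to S_1$ of normal projective surfaces such that $S'$ has at most one noncyclic singular point, $\rho(S_1)=1$, and $r(S_1)K_{S_1}^2>4$;
\item if $p\in\{2,3,5\}$, then $S$ is log liftable.
\end{enumerate}
\end{maintheorem}

The surfaces $S'$ and $S_1$ occur in a $K_S$-minimal model program, so there are only finitely many of them to check. The necessity of log liftability, proved in Lemma \ref{lem:4.6}, answers the question of Lee, Nagaoka, and Sawahara. For rank one and $p\in\{3,5\}$, Proposition \ref{prop:5.1} replaces log liftability by a condition on the Picard lattice.

We give two applications. The first concerns the global log canonical threshold $\lct(S)$, that is, Tian's $\alpha$-invariant.

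\begin{theorem}\label{thm:1.3}
Let $S$ be a log del Pezzo surface in characteristic $p\notin\{2,3,5\}$.
\begin{enumerate}[(1)]
\item If $\rho(S)=1$, then $\lct(S)\geq1$ if and only if $r(S)K_S^2\leq4$.
\item If $S$ has at most one noncyclic singular point and contains no cylinder, then $\lct(S)\geq1$. In particular, such a surface is K-stable when $p=0$.
\end{enumerate}
\end{theorem}

It was conjectured in \cite{CPPZ21} that a Fano variety without anticanonical polar cylinders is K-polystable. This fails for surfaces \cite{KKW}. Theorem \ref{thm:1.3}(2) gives a valid form of the statement, in which all cylinders are taken into account. The second application is an unbounded family of counterexamples to Miyanishi's conjecture.

\begin{theorem}\label{thm:1.4}
For coprime positive integers $a$ and $b$, there is a complex log del Pezzo surface $S_{a,b}$ of Picard rank one with simply connected smooth locus and exactly two singular points: one of type $\mathsf E_8$, and one cyclic of order $a^2+ab+b^2$. It contains a cylinder if and only if $a^2+ab+b^2<30$.
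\end{theorem}

The proof of the Main Theorem uses no classification of log del Pezzo surfaces. Its starting point is that $4/r_P$ is the normalized volume of $P$. In characteristic zero this is known (see \cite{LX20}), and Lemma \ref{lem:2.3} gives an elementary proof in all characteristics. When $r_PK_S^2>4$, we obtain an anticanonical $\Q$-divisor which is not log canonical at $P$. We then extract a divisor over $P$ and study the second extremal ray, following the approach to tigers in \cite{KM99}. This produces a cylinder or an affine open subset to which the theorem of Miyanishi and Tsunoda \cite{MT84} applies. Their theorem was extended to positive characteristic by Palka and Pe{\l}ka \cite{PP24}.

Two further arguments complete the proof. Lemma \ref{lem:4.3} constructs a cylinder from the Platonic fibration in the Miyanishi--Tsunoda theorem, unless the surface has two noncyclic points. Lemma \ref{lem:4.5} passes from arbitrary rank to rank one by a convexity argument on the nef cone. This step is needed because a given cylinder may not survive any contraction.

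The paper has four further sections. Section \ref{sect:2} collects the facts on $\P^1$-fibrations and proves the local inequality. Section \ref{sect:3} treats open surfaces. Section \ref{sect:4} proves the Main Theorem, and Section \ref{sect:5} gives the applications.

\section{Preliminaries}\label{sect:2}

\subsection{Notation and conventions}\label{subsec:2.1}
We work over an algebraically closed field $\Bbbk$ of characteristic $p\geq0$. A \emph{log del Pezzo surface} is a projective klt surface $S$ with $-K_S$ ample. For $p>0$, it is \emph{log liftable} if some log resolution, together with its reduced exceptional divisor, lifts to a smooth projective scheme with a relative simple normal crossings divisor over the ring of Witt vectors $W(\Bbbk)$.

Chains and forks are simple normal crossings divisors with smooth rational components. A chain has \emph{type} $[a_1,\dots,a_s]$ if its components have self-intersection numbers $-a_1,\dots,-a_s$. A \emph{fork} consists of a central curve and three chains attached to it, called \emph{twigs}. Each twig is ordered starting from the central curve. For a reduced divisor $T$, let $d(T)$ be the determinant of the negative of its intersection matrix, with $d(0)=1$.

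We use the minimal model program for surfaces \cite{Tan18} and the classification of klt and dlt surface singularities \cite[Section 3.3]{Kol13}. In particular, $\chi>0$ and $\Delta>0$ in \eqref{eq:1.1}. A log del Pezzo surface $S$ is rational, its cone of curves is polyhedral, and its nef $\Q$-divisors are semiample. A contraction of $S$ onto a surface gives a log del Pezzo surface, and a contraction onto a curve is a $\P^1$-fibration.

Let $E$ be an exceptional prime divisor over a point $P\in S$. Since klt surface singularities are rational, there is a projective birational morphism $\sigma\colon S_E\to S$ with exceptional locus $E$, and $S_E$ is normal and $\Q$-factorial \cite{Lip69}. Put $H\coloneqq\sigma^*(-K_S)$, and define positive numbers $\alpha_E$, $g_E$, and $\tau_E$ by
\[
-(K_{S_E}+E)=H-\alpha_EE,\qquad g_E\coloneqq-\frac1{E^2},\qquad
\tau_E\coloneqq\sup\{t\mid H-tE\text{ is big}\}.
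\]
Thus, $\alpha_E$ is the log discrepancy of $E$. On a resolution containing $E$, let $Z_E$ be the pullback of $g_EE$. Its intersection number is $-1$ with $E$ and zero with the other exceptional curves. Its support is the whole exceptional divisor over $P$. For exceptional curves $E_i$ and $E_j$, put $g_{ij}\coloneqq-Z_{E_i}\cdot Z_{E_j}$. Then $(g_{ij})$ is the inverse of $(-E_i\cdot E_j)$, and $g_{ii}=g_{E_i}$.

A \emph{tower} is a sequence of point blow-ups in which each center after the first lies on the preceding exceptional curve. A birational morphism of smooth surfaces whose exceptional locus contains exactly one $(-1)$-curve is a tower.

\subsection{Fibrations associated to cylinders}
We recall some standard facts about a $\P^1$-fibration on a smooth projective surface $W$. Every fiber is a tree of smooth rational curves, and a $(-1)$-curve in a fiber meets at most two other components. A fiber can be blown down onto any component of multiplicity one. If a fiber has a unique $(-1)$-curve, then that curve has multiplicity at least two. Finally,
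\begin{equation}\label{eq:2.1}
\rho(W)=2+\sum_{F}(\#F-1),
\end{equation}
where $\#F$ is the number of components of the fiber $F$.

\begin{lemma}\label{lem:2.1}
Let $S$ be a normal projective rational surface.
\begin{enumerate}[(1)]
\item Let $V\dashrightarrow S$ be a birational map from a normal surface which contracts no curve. If $V$ contains a cylinder, then so does $S$.
\item The surface $S$ contains a cylinder if and only if some resolution $\mu\colon W\to S$ has a $\P^1$-fibration whose fiber $F$ satisfies $F\cdot\Exc(\mu)\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Zariski's main theorem, the map in (1) is an open immersion outside finitely many points. It suffices to remove the fibers of the cylinder through these points.

Given a cylinder $U\simeq\A^1\times Z$, choose a resolution which is an isomorphism over $U$ and on which $U\to Z$ extends to a morphism. The only horizontal curve outside $U$ is the section at infinity, so $F\cdot\Exc(\mu)\leq1$. Conversely, this inequality gives a section containing the horizontal part of $\Exc(\mu)$. Removing this section and finitely many fibers leaves a cylinder disjoint from $\Exc(\mu)$.
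\end{proof}

In particular, if $S\to S'$ is birational and $S'$ contains a cylinder, then so does $S$. The next lemma is also standard.

\begin{lemma}\label{lem:2.2}
Let $D$ be a chain on a smooth projective rational surface $Y$, and let $R$ be a reduced divisor disjoint from $D$. If $D$ is not negative definite, then $Y\setminus(D\cup R)$ contains a cylinder.
\end{lemma}
\begin{proof}
We modify $D$ without changing its complement. After contracting $(-1)$-curves in $D$, we find a component $F$ with $F^2\geq0$. We make $F^2=0$ by blowing up nodes of $D$ on $F$, starting from an arbitrary point if $D=F$.

Suppose that $F$ has two neighbors. Blowing up one of the two nodes and contracting $F$ gives a new $0$-curve and changes the self-intersection numbers of the neighbors by $-1$ and $+1$. We can therefore make a chosen neighbor a $0$-curve. Repeating this, we may assume that $F$ is an end of $D$. Then $|F|$ defines a $\P^1$-fibration with $F\cdot(D+R)\leq1$, which gives the cylinder.
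\end{proof}

\subsection{A local inequality}

\begin{lemma}\label{lem:2.3}
Let $P$ be a point of a klt surface. Every exceptional prime divisor $E$ over $P$ satisfies
\[
\frac{\alpha_E^2}{g_E}\geq\frac4{r_P},
\]
and equality holds for some $E$.
\end{lemma}
\begin{proof}
Put $\nu\coloneqq4/r_P$. We prove simultaneously that
\begin{equation}\label{eq:2.2}
\alpha_E^2\geq\nu g_E,\qquad 2\alpha_E\geq\nu.
\end{equation}
Let $Y$ be the minimal resolution. If $P$ is smooth, let $Y$ instead be the blow-up of $P$, whose exceptional divisor is a chain of type $[1]$.

Let $E$ be the monomial divisor with coprime weights $(a,b)$ at a transverse intersection of exceptional curves $E_i$ and $E_j$. Then $Z_E$ is the sum of the pullback of $aZ_{E_i}+bZ_{E_j}$ and an orthogonal divisor of square $-ab$. Hence,
\begin{equation}\label{eq:2.3}
\alpha_E=a\alpha_i+b\alpha_j,\qquad g_E=a^2g_{ii}+2abg_{ij}+b^2g_{jj}+ab.
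\end{equation}
At a point lying on only one exceptional curve $E_i$, the same formulas hold with a transverse curve germ in place of $E_j$, if we put $\alpha_j=1$ and $g_{ij}=g_{jj}=0$.

We first assume that $E$ is a curve on $Y$ or is monomial at a node of the exceptional divisor of $Y$.

Suppose that this divisor is a chain $E_1+\cdots+E_s$ of determinant $d=r_P$. Put $\xi_i\coloneqq d(E_1+\cdots+E_{i-1})$ and $\zeta_i\coloneqq d(E_{i+1}+\cdots+E_s)$. The usual formulas for a chain (see \cite[Lemma 2.4]{LNS26}) are
\[
\alpha_i=\frac{\xi_i+\zeta_i}d,\qquad g_{ij}=\frac{\xi_i\zeta_j}d\quad(i\leq j),\qquad \xi_{i+1}\zeta_i-\xi_i\zeta_{i+1}=d.
\]
If $E$ has weights $(a,b)$ at $E_i\cap E_{i+1}$, put $\xi\coloneqq a\xi_i+b\xi_{i+1}$ and $\zeta\coloneqq a\zeta_i+b\zeta_{i+1}$. If $E=E_i$, put $(\xi,\zeta)\coloneqq(\xi_i,\zeta_i)$. By \eqref{eq:2.3}, we have $\alpha_E=(\xi+\zeta)/d$ and $g_E=\xi\zeta/d$, and \eqref{eq:2.2} follows. Since $\xi_1\leq\zeta_1$ and $\xi_s\geq\zeta_s$, we can choose $E$ with $\xi=\zeta$. This gives equality.

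Suppose that the divisor is a fork with central curve $E_0$. Let $E_1+\cdots+E_s$ be a twig of determinant $d$. Define $\xi_i$ and $\zeta_i$ as above, and set $\xi_0=0$ and $\zeta_0=d$. Eliminating the twigs from the intersection matrix and the adjunction equations gives
\[
\alpha_0=\frac\chi\Delta,\qquad \alpha_i=\frac{\xi_i+\zeta_i\alpha_0}d,\qquad
g_{ij}=\frac{\xi_i\zeta_j}d+\frac{\zeta_i\zeta_j}{d^2\Delta}\qquad(0\leq i\leq j\leq s).
\]
With $\xi$ and $\zeta$ as before, \eqref{eq:2.3} gives $\alpha_E=(\xi+\zeta\alpha_0)/d$ and $g_E=\xi\zeta/d+\zeta^2/(d^2\Delta)$. Since $\nu=\chi\alpha_0$, we obtain
\[
d^2(\alpha_E^2-\nu g_E)=\xi^2+\xi\zeta\alpha_0(2-\chi d).
\]
The other two twigs have determinants at least two, so $\chi d\leq1$. Hence, the right-hand side is nonnegative, and $\alpha_E\geq\alpha_0/d\geq\nu$. Equality in the lemma holds for $E=E_0$.

For any other divisor $E$, consider the tower over $Y$ extracting $E$. Take the last center which lies on only one exceptional curve $E'$. Then $E$ is monomial at this point, say with weights $(a,b)$. By induction on the length of the tower, $E'$ satisfies \eqref{eq:2.2}. By \eqref{eq:2.3}, we have $\alpha_E\geq\alpha_{E'}$ and
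\[
\alpha_E^2-\nu g_E=a^2(\alpha_{E'}^2-\nu g_{E'})+ab(2\alpha_{E'}-\nu)+b^2\geq0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:2.4}
Let $S$ be a log del Pezzo surface of Picard rank one.
\begin{enumerate}[(1)]
\item If $r_PK_S^2>4$, then $\tau_E>\alpha_E$ for some exceptional divisor $E$ over $P$.
\item Suppose that a resolution of $S$ has a $\P^1$-fibration whose horizontal exceptional curves are sections $E_1,\dots,E_k$ lying over distinct points $P_1,\dots,P_k$, with $k\leq2$. Then $r_{P_i}K_S^2>4$ for some $i$.
\end{enumerate}
\end{corollary}
\begin{proof}
The class $H-tE$ is big whenever its square $K_S^2-t^2/g_E$ is positive. Thus, $\tau_E^2\geq g_EK_S^2$, and (1) follows from the equality case of Lemma \ref{lem:2.3}.

For (2), let $L\subset S$ be the image of a general fiber $F$. Its pullback is $F+\sum_iZ_{E_i}$. Hence, $L^2=\sum_ig_{E_i}$ and $-K_S\cdot L=2-k+\sum_i\alpha_{E_i}$. Since $\rho(S)=1$, we have $k\geq1$ and
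\[
K_S^2=\frac{(2-k+\sum_i\alpha_{E_i})^2}{\sum_ig_{E_i}}
>\frac{\sum_i\alpha_{E_i}^2}{\sum_ig_{E_i}}\geq\min_i\frac4{r_{P_i}}.\qedhere
\]
\end{proof}

\section{Open surfaces}\label{sect:3}

Let $Y$ be a smooth projective rational surface with a $\P^1$-fibration and two disjoint sections $C$ and $G$. Suppose that there are exactly three singular fibers, with supports $T_i+\Sigma_i+R_i$ for $1\leq i\leq3$, where $\Sigma_i$ is irreducible. Suppose also that
\[
D=C+T_1+T_2+T_3\quad\text{and}\quad R=G+R_1+R_2+R_3
\]
are disjoint forks, and that $R$ is the minimal resolution of a klt point. We call the surface obtained from $Y\setminus D$ by contracting $R$ a \emph{Platonic surface}.

The following proposition is a form of the theorem of Miyanishi and Tsunoda \cite{MT84} and of its extension by Palka and Pe{\l}ka \cite{PP24}. We include a proof of the exact statement that we need.

\begin{proposition}\label{prop:3.1}
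Assume that $p\neq2$. Let $U$ be an affine rational klt surface. Let $W$ be a projective completion of $U$ which is smooth along a simple normal crossings boundary $D_W$. If $K_W+D_W$ is not pseudoeffective, then $U$ contains one of the following as an open subset:
\begin{enumerate}[(1)]
\item a cylinder;
\item a Platonic surface;
\item the complement of a cuspidal anticanonical curve lying in the smooth locus of a Du Val del Pezzo surface $X$ of Picard rank one. Here either $p=5$ and $X$ has type $2\mathsf A_4$, or $p=3$ and $X$ has type $\mathsf A_8$, $\mathsf E_6+\mathsf A_2$, $4\mathsf A_2$, $\mathsf A_5+\mathsf A_2$, or $3\mathsf A_2$.
\end{enumerate}
\end{proposition}

\subsection{Reduction to a fork}\label{subsec:3.1}
Since $U$ is affine, $D_W$ is connected, supports a big divisor, and meets every curve. These properties persist in the $(K_W+D_W)$-minimal model program, and every contracted curve maps into the boundary. The program therefore ends with a dlt Mori fiber space $(V,D_V)$ such that $V\setminus D_V$ is an open subset of $U$. If the base is a curve, then $D_V$ has degree one on a general fiber, and we obtain a cylinder. We may thus assume that $\rho(V)=1$ and that $-(K_V+D_V)$ is ample.

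Let $Y\to V$ be the minimal resolution. Let $D$ be the reduced inverse image of $D_V$, and let $R$ be the sum of the remaining exceptional curves. A singular point of $V$ on $D_V$ is resolved by a chain attached to the strict transform of $D_V$ at one end. If this chain has determinant $d$, then it contributes $1-1/d$ to the different. By adjunction, $D$ is a chain or a fork $C+T_1+T_2+T_3$ with $\sum_i1/d(T_i)>1$. Lemma \ref{lem:2.2} handles the chain. For a fork, we order the twigs so that $T_1$ has type $[2]$ and either
\[
T_2\text{ has type }[2],\qquad\text{or}\qquad T_2\text{ has type }[2,2]\text{ or }[3]\text{ and }3\leq d(T_3)\leq5.
\]

We have $0<D_V^2\leq C^2+\sum_i(1-1/d(T_i))<C^2+2$. Hence, $C^2\geq-1$. Blow up the point $C\cap T_3$ repeatedly until $C^2=-1$, and add the new curves to $T_3$. These \emph{auxiliary blow-ups} do not change $d(T_3)$, and we keep the same notation. Write
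\[
T_3=B+A,\qquad m\coloneqq-B^2\geq1,
\]
where $B$ is the component meeting $C$. If $A\neq0$, let $A_1$ be its component meeting $B$. All components of $D+R$ other than $B$ and $C$ have self-intersection number at most $-2$. We use two further properties.
\begin{enumerate}[(i)]
\item The divisor $D+R$ has $\rho(Y)$ components.
\item Every curve outside $D+R$ meets $D$, and it is a $(-1)$-curve if its self-intersection number is negative.
\end{enumerate}
To prove (ii), write $-K_V\equiv\lambda D_V$ with $\lambda>1$. Then $-K_Y$ is numerically equivalent to an effective $\Q$-divisor supported on $D+R$ and containing $D$ in its support. Thus, $K_Y$ is negative on every other curve.

\subsection{Recognizing a Platonic surface}

\begin{lemma}\label{lem:3.2}
Let $\psi\colon Y\to Y'$ be the identity or a tower, and assume that $\psi$ is an isomorphism near $C+T_1+T_2+B$. Suppose that $Y'$ contains a chain $B+L+N_1+\cdots+N_{m-1}+G$ with $L^2=-1$ and $N_i^2=-2$, such that:
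\begin{enumerate}[(1)]
\item if $\psi$ is a tower, then its first center lies on $L$;
\item $G$ meets two curves outside this chain, and these two curves and $G$ have self-intersection numbers at most $-2$;
\item the only other components of $\psi_*(D+R)$ meeting $B+L+N_1+\cdots+N_{m-1}$ are $C$ and $G$, and $C$ meets only $B$.
\end{enumerate}
Then $V\setminus D_V$ is a Platonic surface.
\end{lemma}
\begin{proof}
By (ii), the three curves in (2) belong to $D+R$. Consider the third neighbor of $G$ on $Y$, in the direction of $B$. It also belongs to $D+R$ unless it is a $(-1)$-curve. In that case, $m=1$ and every center of $\psi$ lies on $G$. Then $T_3$ has type $[1,2,\dots,2]$, so $d(T_3)=1$, a contradiction. Hence, $G$ is a branching component of $D+R$. Since $G\neq C$, it is the central curve of a fork in $R$.

The divisor $B+mL+\sum_i(m-i)N_i$ blows down to a $0$-curve, so it is a fiber of a $\P^1$-fibration. On $Y$, the curves $C$ and $G$ are sections, and all other components of $D+R$ are vertical. We may therefore undo the auxiliary blow-ups.

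No fiber lies in $D+R$, since $D$ and $R$ are disjoint. By (i) and \eqref{eq:2.1}, every fiber has exactly one component $\Sigma$ outside $D+R$. In a singular fiber, $\Sigma$ is the unique $(-1)$-curve, so it meets neither section. The rest of the fiber has at most two connected components. These must be a twig attached to $C$ and a twig attached to $G$. This proves the assertion.
\end{proof}

\subsection{Proof of Proposition \ref{prop:3.1}}
\begin{proof}[Proof of Proposition \ref{prop:3.1}]
We keep the notation of Subsection \ref{subsec:3.1} and distinguish three cases.

\emph{Case 1: $T_2$ has type $[2]$.}
The divisor $F_\infty\coloneqq T_1+2C+T_2$ is a fiber of a $\P^1$-fibration. The only horizontal component of $D+R$ is the bisection $B$. By (i), (ii), and \eqref{eq:2.1}, every other singular fiber $F_0$ has exactly one component outside $D+R$. This is its unique $(-1)$-curve and has multiplicity at least two. The curve $B$ can meet $F_0$ only in this component and in $A_1$, and $B\cdot A_1=1$. Hence, $B$ meets a single component $L$ of $F_0$, transversely, and $L$ has multiplicity two. Thus, $B\to\P^1$ is ramified on $F_0$. It is also ramified on $F_\infty$. Since $p\neq2$, there is at most one such fiber $F_0$.

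The fiber $F_0$ arises from a smooth fiber by a tower with exceptional curves $E_1,E_2,\dots$. The second center is the node. Since $L$ has multiplicity two, we have $L=E_k$ with $k\geq2$, and the centers giving $E_3,\dots,E_k$ are not nodes. The curve $B$ passes simply through the first $k$ centers and through no others. Put $k=0$ if $F_0$ does not exist. A smooth rational bisection of a Hirzebruch surface has square four, so $B^2=4-2-k$. Hence, $F_0$ exists and $k=m+2$. Lemma \ref{lem:3.2} applies to the surface obtained after the $k$th blow-up, with $G=E_2$.

\emph{Case 2: $T_2$ has type $[2,2]$.}
Write $T_2=T_2'+M$, where $T_2'$ meets $C$. The fiber $F_\infty\coloneqq T_1+2C+T_2'$ defines a $\P^1$-fibration with section $M$ and bisection $B$. In any other singular fiber, $M$ meets a component outside $D+R$. This is a $(-1)$-curve of multiplicity one, so the fiber contains a second $(-1)$-curve. By (i) and \eqref{eq:2.1}, there is exactly one such fiber $F_0$, and it has exactly two $(-1)$-curves.

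Contract all vertical curves disjoint from $M$ to obtain $\F_2$. Over $F_0$, this is a tower with exceptional curves $E_1,E_2,\dots$. The image of $B$ is a bisection disjoint from $M$, so it has square eight and arithmetic genus one. It is smooth along $F_\infty$. Therefore, it has a node or an ordinary cusp at the first center of the tower. Suppose that $B$ passes through exactly $k$ further centers, and put $L\coloneqq E_{k+1}$. Then $B^2=8-2-4-k$, so $k=m+2\geq3$.

In the nodal case, $B$ meets both $E_1$ and $L$ on $Y$. By (ii), we have $E_1=A_1$. Hence, $L$ is not in $D+R$, and the tower ends with $L$. Then $T_3=B+E_1+\cdots+E_k$ has type $[k-2,2,\dots,2]$ and determinant $k^2-2k-2$. This number is not in $\{3,4,5\}$, a contradiction. In the cuspidal case, $E_3$ meets $E_1$, $E_2$, and $E_4$ on the surface on which $L$ first appears. Lemma \ref{lem:3.2} applies with $G=E_3$.

\emph{Case 3: $T_2$ has type $[3]$.}
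Contract $C$, $T_1$, and $T_2$ to obtain a surface $Y_1$. The image $\Gamma$ of $B$ is a cuspidal curve of arithmetic genus one with $\Gamma^2=6-m$. Since $d(T_3)\leq5$, we have $m\leq5$, and $m\leq3$ if $A\neq0$. Contract $(-1)$-curves disjoint from $\Gamma$ until none is left, and denote the result by $Y_0$.

By Riemann--Roch, $K_{Y_0}+\Gamma$ is linearly equivalent to an effective divisor. This divisor is orthogonal to $\Gamma$, so its support is negative definite. It is nonnegative on each of its components, and is therefore zero. Thus, $Y_0$ is a weak del Pezzo surface and $\Gamma\in|-K_{Y_0}|$. The lattice $K_{Y_0}^\perp$ has type $\mathsf E_n$ with $n=m+3$, where $\mathsf E_4=\mathsf A_4$ and $\mathsf E_5=\mathsf D_5$.

If $A=0$, then $Y_1=Y_0$ by (ii). If $A\neq0$, then the image $L$ of $A_1$ has anticanonical degree one, so it is a $(-1)$-curve. In particular, $Y_1\neq Y_0$. At most $\rho(Y_1)-1$ curves on $Y_1$ are disjoint from $\Gamma$, and $A-A_1+R$ accounts for $\rho(Y_1)-2$ of them. Hence, exactly one $(-1)$-curve is disjoint from $\Gamma$, and $Y_1\to Y_0$ is a tower starting on $L$. In both cases, the $(-2)$-curves on $Y_0$ span a root lattice $\Lambda\subset K_{Y_0}^\perp$ of finite index.

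We claim that a root $\beta$ with $\OO_\Gamma(\beta)$ trivial belongs to $\Lambda$. Otherwise, neither $\beta$ nor $-\beta$ is effective. By Serre duality and Riemann--Roch, all cohomology groups of $\OO_{Y_0}(\beta-\Gamma)$ then vanish. Hence, $h^0(\OO_{Y_0}(\beta))=h^0(\OO_\Gamma)=1$, a contradiction.

Since $\Pic^0(\Gamma)\simeq(\Bbbk,+)$, the claim shows that $\Lambda$ can have prime index $q$ in a larger root sublattice only if $q=p$. We now use the Borel--de Siebenthal list of root subsystems of full rank. The lattice $2\mathsf A_4$ has index five in $\mathsf E_8$. Each of the other five lattices in (3) has index three in a larger root sublattice. Every remaining proper root sublattice of full rank has index two in a larger one. Since $p\neq2$, either $\Lambda=K_{Y_0}^\perp$ or the pair $(p,\Lambda)$ is as in (3).

Suppose that $(p,\Lambda)$ is as in (3). If $A=0$, then conclusion (3) holds. If $A\neq0$, then $\Lambda=3\mathsf A_2$, $m=3$, and $T_3$ has type $[3,2]$. The image of $L$ on the cubic surface has square $\frac13=-1+\frac23+\frac23$, so $L$ meets two of the three chains. The tower separates it from at most one of them. This contradicts the fact that $A_1$ meets only $B$ in $D+R$.

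Finally, suppose that $\Lambda=K_{Y_0}^\perp$. After applying the Weyl group, we may take the classes of the $(-2)$-curves to be $e_i-e_{i+1}$ for $1\leq i<n$ and $\ell-e_1-e_2-e_3$, in a standard basis of $\Pic(Y_0)$. The $(-1)$-classes form one Weyl orbit, and only $e_n$ is nonnegative on all these roots. Thus, $Y_0$ has a unique $(-1)$-curve $L$, of class $e_n$. It is joined to $G\coloneqq e_3-e_4$ by a chain of $n-4=m-1$ curves of square $-2$. It misses the cusp, since $L\cdot\Gamma=1$. After restoring $C$, $T_1$, and $T_2$, we apply Lemma \ref{lem:3.2}.
\end{proof}

\section{Proof of the Main Theorem}\label{sect:4}

\subsection{Surfaces of Picard rank one}

\begin{lemma}\label{lem:4.1}
Assume that $p\neq2$. Let $S$ be a log del Pezzo surface of Picard rank one, and let $E$ be an exceptional divisor over $P\in S$ with $\tau_E>\alpha_E$. Then $S\setminus\{P\}$ contains one of the three open subsets listed in Proposition \ref{prop:3.1}.
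\end{lemma}
\begin{proof}
The cone of curves of $S_E$ is spanned by $E$ and $H-\tau_EE$. Let $N$ be a nonzero nef class orthogonal to $H-\tau_EE$. Then $N\cdot E>0$ and
\begin{equation}\label{eq:4.1}
(K_{S_E}+E)\cdot N=(\alpha_E-\tau_E)\,E\cdot N.
\end{equation}
The right-hand side is negative by assumption.

If $(H-\tau_EE)^2=0$, then $N$ spans the second extremal ray. Its contraction is a $\P^1$-fibration whose fiber $F$ satisfies $0<E\cdot F<2$. Lemma \ref{lem:2.1}(2) gives a cylinder.

Otherwise, the second ray is spanned by an irreducible curve $\Sigma$ meeting $E$. The open subset $U\coloneqq S_E\setminus(E\cup\Sigma)=S\setminus\sigma(\Sigma)$ is affine, since $\rho(S)=1$. We have $(K_{S_E}+E+\Sigma)\cdot N<0$. Let $W\to S_E$ be a log resolution along $E\cup\Sigma$, with reduced boundary $D_W$. The divisor $K_W+D_W$ is not pseudoeffective, because its pushforward is not. Proposition \ref{prop:3.1} applies.
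\end{proof}

\begin{proposition}\label{prop:4.2}
Assume that $p\notin\{2,3,5\}$. For a log del Pezzo surface $S$ of Picard rank one, the following are equivalent:
\begin{enumerate}[(1)]
\item $r(S)K_S^2>4$;
\item $\tau_E>\alpha_E$ for some exceptional divisor $E$ over $S$;
\item $S$ contains a cylinder or a Platonic surface as an open subset.
\end{enumerate}
\end{proposition}
\begin{proof}
Corollary \ref{cor:2.4}(1) and Lemma \ref{lem:4.1} give $(1)\Rightarrow(2)\Rightarrow(3)$. If $S$ contains a cylinder, then (1) follows from Lemma \ref{lem:2.1}(2) and Corollary \ref{cor:2.4}(2).

Suppose that $S$ contains a Platonic surface $U$, and resolve its fibration over $S$. Only the sections $C$ and $G$ can be both horizontal and exceptional. The center of $G$ lies in $U$, whereas the center of $C$ lies outside $U$. Hence, Corollary \ref{cor:2.4}(2) again gives (1).
\end{proof}

\subsection{Constructing cylinders}

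\begin{lemma}\label{lem:4.3}
Let $S'\to S_1$ be a birational morphism of log del Pezzo surfaces. Suppose that $S_1$ contains a Platonic surface as an open subset and that $S'$ has at most one noncyclic singular point. Then $S'$ contains a cylinder.
\end{lemma}
\begin{proof}
We use the notation from the beginning of Section \ref{sect:3}. Let $z_1,z_2,z_3\in\P^1$ be the images of the singular fibers of $Y\to\P^1$. Every curve on $Y$ outside $D+R$ is a curve on $S_1$, and hence on $S'$. If $C$ or $G$ is a curve on $S'$, then Lemma \ref{lem:2.1}(2) gives a cylinder. We may therefore assume that their centers on $S'$ are points. These points are distinct, since their images on $S_1$ are distinct.

Let $W\to S'$ be the smallest resolution containing $C$ and $G$. The fibration is a morphism on $W$, because $W$ contains every horizontal divisor. If $C$ does not appear on the minimal resolution of $S'$, then it is the last curve of a tower and meets at most two other exceptional curves. Thus, $C$ can meet three exceptional curves on $W$ only if it is the central curve over a noncyclic point. The same holds for $G$.

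By assumption, one of the two sections therefore meets at most two other exceptional curves. After renumbering, we may assume that it meets the fiber of $W$ over $z_3$ in a component $\Gamma$ which is a curve on $S'$. This component has multiplicity one. Blow down the fiber onto $\Gamma$, and glue the result over a neighborhood of $z_3$ to the restriction of $Y$ to $\P^1\setminus\{z_3\}$. We obtain a smooth projective surface $Y^*$ with two singular fibers. The blow-down is an isomorphism near the chosen section, so $C$ and $G$ remain disjoint.

On $Y^*$, consider the disjoint chains
\[
D^*\coloneqq T_1+C+T_2,\qquad R^*\coloneqq R_1+G+R_2.
\]
By \eqref{eq:2.1}, they have $\rho(Y^*)$ components in total. Hence, they cannot both be negative definite. Lemma \ref{lem:2.2} gives a cylinder in $Y^*\setminus(D^*\cup R^*)$. Every curve in this open subset is a curve on $S'$, so Lemma \ref{lem:2.1}(1) gives a cylinder in $S'$.
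\end{proof}

\subsection{Birational contractions}
The argument for cyclic singularities in the next lemma is the classical one for affine surfaces containing a cylinder (cf.\ \cite{Miy81}).

\begin{lemma}\label{lem:4.4}
Let $S$ be a log del Pezzo surface which contains a cylinder and has no $\P^1$-fibration. Then there are a birational morphism $S\to S'$ and an exceptional divisor $E$ over a point $P\in S'$ such that:
\begin{enumerate}[(1)]
\item $S'_E$ has a $\P^1$-fibration with section $E$;
\item every singular point of $S'$ other than $P$ is cyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a fibration as in Lemma \ref{lem:2.1}(2). It does not descend to $S$, so exactly one exceptional curve $E$ is horizontal, and $E$ is a section. Let $P$ be its center, and let $L\subset S$ be the image of a general fiber $F$. Then $L$ is nef and big, and its pullback is $F+Z_E$. Thus, a curve is orthogonal to $L$ exactly when it is vertical and misses $P$. Let $S\to S'$ be the contraction defined by $L$. Then (1) holds, and every vertical curve on $S'$ passes through $P$.

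Let $W$ be the minimal resolution of $S'_E$. Let $R_Q\subset W$ be the exceptional divisor over a singular point $Q\neq P$, and let $F_0$ be the fiber containing it. Regard the dual graph of $E\cup F_0$ as a tree with root $E$. The components over $P$ form a subtree containing the root. Every nonexceptional component is adjacent to this subtree. Hence, all descendants of a component $J$ of $R_Q$ belong to $R_Q$.

Blow down $F_0$ onto the component meeting $E$. The descendants of $J$ have self-intersection numbers at most $-2$, so $J$ is contracted before any of them. At that moment, $J$ meets all its children and at least one other component of the fiber. Since $J$ is then a $(-1)$-curve, it has at most one child. Therefore, $R_Q$ is a chain.
\end{proof}

\begin{lemma}\label{lem:4.5}
Let $S$ be a log del Pezzo surface with no $\P^1$-fibration. Suppose that $S_E$ has a $\P^1$-fibration with section $E$ for some exceptional divisor $E$ over $S$. Then there is a birational morphism $S\to S_1$ with $\rho(S_1)=1$ such that $\tau_E>\alpha_E$ when both numbers are computed over $S_1$.
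\end{lemma}
\begin{proof}
Put $\Xi\coloneqq-(K_{S_E}+E)$, and let $F$ be a fiber. Then $F$ is nef, $F^2=0$, and $\Xi\cdot F=1$. If $\rho(S)=1$, the assertion follows from \eqref{eq:4.1} with $N=F$. Assume that $\rho\coloneqq\rho(S)\geq2$.

Let $\Gamma_j\subset S_E$ be the strict transforms of the extremal curves of $S$. Consider the polyhedral cone
\[
\Pi\coloneqq\{x\in N^1(S_E)_{\mathbb R}\mid x\cdot E\geq0,\ x\cdot\Xi\geq0,\ x\cdot\Gamma_j\geq0\text{ for all }j\}.
\]
It contains $F$. It contains no line, since $E$ and the $\Gamma_j$ span $N^1(S_E)_{\mathbb R}$. Its face $\Pi_0\coloneqq\Pi\cap E^\perp$ is the pullback of the nef cone of $S$, and $\Xi$ is positive on $\Pi_0\setminus\{0\}$.

Since $S$ has no $\P^1$-fibration, the extremal rays of $\Pi_0$ correspond to the birational morphisms $S\to S_i$ with $\rho(S_i)=1$. They are spanned by the pullbacks $H_i$ of $-K_{S_i}$. Exactly $\rho$ of the inequalities defining $\Pi$ are equalities at $H_i$: the one for $E$, and those for the $\rho-1$ curves contracted by $S\to S_i$. These are linearly independent. Hence, exactly one two-dimensional face of $\Pi$ contains $H_i$ and is not contained in $\Pi_0$. It is the intersection of $\Pi$ with the pullback of $N^1((S_i)_E)_{\mathbb R}$.

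Suppose that $\tau_E\leq\alpha_E$ over every $S_i$. By \eqref{eq:4.1}, the surface $(S_i)_E$ has a nonzero nef class whose pullback is nonpositive on $\Xi$. Combining it with $H_i$, we obtain a nonzero nef class $x_i$ in the same plane with $x_i\cdot\Xi=0$. The two-dimensional face above is then spanned by $H_i$ and $x_i$.

View $\Pi$ as the cone over a polytope. Every vertex is joined to the face on which $\Xi$ is maximal by a path of edges along which $\Xi$ strictly increases. Consequently, the vertices with $\Xi>0$ form a connected graph, and every other vertex is adjacent to one of them. We have just shown that every neighbor of $H_i$ is either $x_i$ or another $H_j$. It follows that $\Pi$ is spanned by the nef classes $H_i$ and $x_i$.

Write $F=\sum_ia_iH_i+\sum_ib_ix_i$ with $a_i,b_i\geq0$. Since $\Xi\cdot F>0$, some $a_i$ is positive. Then $F^2\geq a_i^2H_i^2>0$, a contradiction.
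\end{proof}

\subsection{Lifting and specialization}
Throughout this subsection, $p>0$.

\begin{lemma}\label{lem:4.6}
Let $S$ be a log del Pezzo surface containing a cylinder. Then $S$ is log liftable, and it has a log lift to which a fibration as in Lemma \ref{lem:2.1}(2) extends.
\end{lemma}
\begin{proof}
Take a log resolution $\mu\colon W\to S$ as in Lemma \ref{lem:2.1}(2), and put $D\coloneqq\Exc(\mu)$. For a general fiber $F$, there is an exact sequence
\[
0\to\OO_F(-2)\to\bigl(\Omega^1_W(\log D)\otimes\omega_W\bigr)|_F\to\OO_F(D\cdot F-4)\to0.
\]
Hence, $\Omega_W^1(\log D)\otimes\omega_W$ has no nonzero section. Serre duality gives $H^2(W,T_W(-\log D))=0$, so $(W,D)$ lifts formally. Since $H^2(W,\OO_W)=0$, all line bundles lift and the formal lift is projective. Finally, $H^1(W,\OO_W(F))=0$, so the pencil $|F|$ lifts.
\end{proof}

\begin{lemma}\label{lem:4.7}
A log lift of a log del Pezzo surface $S$ determines a log del Pezzo surface $S^\circ$ in characteristic zero with the following properties:
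\begin{enumerate}[(1)]
\item $S$ satisfies condition \textup{(A)} of the Main Theorem if and only if $S^\circ$ does;
\item if $S^\circ$ contains a cylinder, then so does $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
After contracting relative $(-1)$-curves, we obtain a lift $\mathcal Y$ of the minimal resolution $Y$ together with its exceptional curves. Let $Y^\circ$ be the geometric generic fiber. Since $H^1(Y,\OO_Y)=H^2(Y,\OO_Y)=0$, specialization identifies $\Pic(Y^\circ)$ with $\Pic(Y)$, preserving the intersection form and the canonical class.

Effective classes specialize to effective classes. Conversely, a nonexceptional curve $\Gamma\subset Y$ has $K_Y\cdot\Gamma<0$. Hence, $\chi(\OO_Y(\Gamma))\geq1$ and $h^2(\OO_Y(\Gamma))=0$, so its class is effective on $Y^\circ$. Thus, $Y$ and $Y^\circ$ have the same effective classes. They therefore have the same nef cone and the same classes of negative curves.

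Contracting the lifted exceptional curves gives a log del Pezzo surface $S^\circ$, and the contractions of $S$ correspond to those of $S^\circ$. The resolution graphs and the degree of a birational contraction are determined by the classes of the contracted curves on the minimal resolution. This proves (1).

Let $U^\circ\subset S^\circ$ be a cylinder. Since $U^\circ$ is affine and $S^\circ$ is a $\Q$-factorial surface, its complement supports an ample divisor (cf.\ \cite{Goo69}). The corresponding class on $S$ is ample. Let $M$ be the pullback to $Y$ of a sufficiently divisible multiple of this class, and let $\mathcal M$ be its lift. By Serre vanishing and rationality of the singularities, we may assume that $H^1(Y,jM)=0$ for all $j\geq0$. The ring $\mathcal R\coloneqq\bigoplus_{j\geq0}H^0(\mathcal Y,j\mathcal M)$ is then flat and finitely generated over $W(\Bbbk)$. The special fiber of $\operatorname{Proj}\mathcal R$ is $S$, and its geometric generic fiber is $S^\circ$.

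After passing to a finite extension $O$ of $W(\Bbbk)$ with uniformizer $\varpi$, we can write $U^\circ=\{s\neq0\}$ for a homogeneous $s\in\mathcal R\otimes O$ not divisible by $\varpi$. Let $\mathcal A$ be the degree zero part of $(\mathcal R\otimes O)[s^{-1}]$. Then $\operatorname{Spec}(\mathcal A/\varpi)$ is a nonempty affine open subset of $S$. Enlarging $O$, we may assume that translation along the cylinder is given by a coaction
\[
\phi\colon\mathcal A[\varpi^{-1}]\to\mathcal A[\varpi^{-1}][t].
\]

Choose generators $a_i$ of $\mathcal A$, and write $\phi(a_i)=a_i+\sum_{j\geq1}a_{ij}t^j$. Let $w$ be the $\varpi$-adic valuation on $\mathcal A[\varpi^{-1}]$. After a further ramified extension, we can rescale $t$ so that $\min_{i,j}w(a_{ij})/j=0$. Then $\phi(\mathcal A)\subset\mathcal A[t]$, and the reduction of $\phi$ is a nontrivial $\mathbb G_a$-action on $\operatorname{Spec}(\mathcal A/\varpi)$. In any characteristic, an affine variety with a nontrivial $\mathbb G_a$-action contains a cylinder \cite[Chapter I, Section 1]{Miy78}. This proves (2).
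\end{proof}

\begin{proof}[Proof of the Main Theorem]
Assume first that $p\notin\{2,3,5\}$. Suppose that (A) holds. A $\P^1$-fibration gives a cylinder by Lemma \ref{lem:2.1}(2). In the other case, Proposition \ref{prop:4.2} shows that $S_1$ contains a cylinder or a Platonic surface. By Lemmas \ref{lem:2.1}(1) and \ref{lem:4.3}, the surface $S'$ contains a cylinder, and hence so does $S$.

Conversely, suppose that $S$ contains a cylinder and has no $\P^1$-fibration. Lemma \ref{lem:4.4} gives a contraction $S\to S'$ such that $S'$ has at most one noncyclic point. The surface $S'$ has no $\P^1$-fibration either. Lemma \ref{lem:4.5} gives a contraction $S'\to S_1$ of rank one with $\tau_E>\alpha_E$. By Proposition \ref{prop:4.2}, we have $r(S_1)K_{S_1}^2>4$. Thus, (A) holds.

Now let $p\in\{2,3,5\}$. If $S$ contains a cylinder, then Lemma \ref{lem:4.6} gives (B) and a lift for which $S^\circ$ contains a cylinder. The characteristic zero case and Lemma \ref{lem:4.7}(1) give (A). If (A) and (B) hold, then $S^\circ$ satisfies (A) and therefore contains a cylinder. Lemma \ref{lem:4.7}(2) gives a cylinder in $S$.
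\end{proof}

When $\rho(S)=1$, there is no $\P^1$-fibration and $S=S'=S_1$. This proves Theorem \ref{thm:1.2}.

\section{Applications}\label{sect:5}

\subsection{Log canonical thresholds}
\begin{proof}[Proof of Theorem \ref{thm:1.3}]
We have $\lct(S)<1$ if and only if $(S,D)$ is not log canonical for some effective $\Q$-divisor $D\equiv-K_S$. This holds if and only if $\tau_E>\alpha_E$ for some exceptional divisor $E$. Hence, (1) follows from Proposition \ref{prop:4.2}.

For (2), suppose that such a divisor $D$ exists. Since $S$ contains no cylinder, a minimal model program gives a birational morphism $\varphi\colon S\to S_1$ with $\rho(S_1)=1$. Since $K_S+D\equiv0$, the pair $(S_1,\varphi_*D)$ is crepant to $(S,D)$. Thus, $\lct(S_1)<1$, and (1) gives $r(S_1)K_{S_1}^2>4$. The Main Theorem with $S'=S$ gives a cylinder, a contradiction. In characteristic zero, $\lct(S)>\frac23$ implies K-stability by \cite{OS12}.
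\end{proof}

\subsection{Surfaces with simply connected smooth locus}
\begin{proof}[Proof of Theorem \ref{thm:1.4}]
Consider the surface
\[
X\coloneqq\{y^2=x^3+s^2x^2+s^5t\}\subset\P(1,1,2,3)
\]
with coordinates $s,t,x,y$. It is a del Pezzo surface of degree one and Picard rank one, and its only singular point has type $\mathsf E_8$. The anticanonical curve $N\coloneqq\{t=0\}$ is nodal and lies in the smooth locus.

Take the weighted blow-up of the node with weights $(a,b)$ in local coordinates defining its two branches. Let $E$ be the exceptional curve, and put $r\coloneqq a^2+ab+b^2$. The strict transform $\widetilde N$ satisfies
\[
K+\widetilde N+E\sim0,\qquad E^2=-\frac1{ab},\qquad \widetilde N\cdot E=\frac{a+b}{ab},\qquad \widetilde N^2=-\frac r{ab}.
\]
On the minimal resolution, $\widetilde N$ joins the ends of two possibly empty chains of determinants $a$ and $b$. Together they form a chain of determinant $ab\cdot\frac r{ab}=r$. Let $S_{a,b}$ be the contraction of $\widetilde N$. It has Picard rank one and the stated singularities. Moreover, $-K_{S_{a,b}}$ is the image of $E$, and
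\[
K_{S_{a,b}}^2=-\frac1{ab}+\frac{(a+b)^2}{abr}=\frac1r.
\]
A point of type $\mathsf E_8$ has $r_P=120$. By Theorem \ref{thm:1.2}, a cylinder exists if and only if $\max\{120,r\}>4r$, that is, $r<30$.

The smooth locus of $S_{a,b}$ contains $X_{\rm reg}\setminus N$ as a dense open subset, so it suffices to show that the latter is simply connected. Removing the curve $\{s=0\}$ from it leaves $\C^2\setminus\{y^2=x^3+x^2\}$. By the Zariski--van Kampen theorem for the projection to the $x$-axis, the fundamental group of this complement is generated by two meridians. The simple vertical tangent at $x=-1$ identifies them. Hence, the winding number of the function $t/s$ identifies the group with $\Z$. This function has a simple pole along $\{s=0\}$, so restoring that curve kills the group.
\end{proof}

\subsection{A lattice criterion in odd characteristic}

\begin{proposition}\label{prop:5.1}
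Assume that $p\neq2$. Let $S$ be a log del Pezzo surface of Picard rank one with minimal resolution $Y$. Then $S$ contains a cylinder if and only if there is a point $P$ with $r_PK_S^2>4$ such that the exceptional curves over $S\setminus\{P\}$ form chains and span a primitive sublattice of $\Pic(Y)$.
\end{proposition}
\begin{proof}
Suppose that $S$ contains a cylinder. Take $P$ and $E$ as in Lemma \ref{lem:4.4}, where $S'=S$. The other singular points are cyclic, and Corollary \ref{cor:2.4}(2) gives $r_PK_S^2>4$. On the minimal resolution of $S_E$, the Picard group has a basis consisting of $E$, a fiber, and the vertical curves disjoint from $E$. The exceptional curves over $S\setminus\{P\}$ are among the last ones. This proves primitivity.

Conversely, apply Corollary \ref{cor:2.4}(1) and Lemma \ref{lem:4.1} at $P$. A Platonic surface has a noncyclic point, so it cannot lie in $S\setminus\{P\}$. In case (3) of Proposition \ref{prop:3.1}, a rational combination of the exceptional curves of $X$, with coefficients not all integral, is an integral divisor class. The birational map between the resolutions of $X$ and $S$ is an isomorphism near these curves. Hence, the same combination is an integral class on $Y$, contrary to primitivity. Therefore, $S$ contains a cylinder.
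\end{proof}

\end{document}
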